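# Optimal convergence rates of iterated penalty methods for saddle point problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact worst-case behavior of the iterated penalty method for linear saddle point problems. Given the usual stability constants, we find all parameters for which convergence is guaranteed, and the best possible rate for each choice. Along the way we obtain the best stability constants for the penalized problem. For general indefinite problems, we show that a lower bound on the penalty is unavoidable and that Krylov acceleration cannot improve the optimized rate. We then give a coupled variant that converges for every well-posed problem and every penalty.

## 1. Introduction

Let $V$ and $Q$ be finite-dimensional real Hilbert spaces, $a(\cdot,\cdot)$ a bilinear form on $V$, and $D:V\to Q$ a linear map with $DV=Q$. For $F\in V'$ and $G\in Q'$, this paper concerns the problem: Find $u\in V$ and $p\in Q$ such that

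$$
\begin{aligned}
a(u,v)+(Dv,p)&=F(v) &&\forall v\in V,\\
(Du,q)&=G(q) &&\forall q\in Q.
\end{aligned}\tag{1.1}
$$

Such systems come from structure-preserving finite element methods, for which a basis of $DV$ is often unknown. The iterated penalty method (4.1) is Uzawa's iteration for an augmented Lagrangian [8], with penalty $\lambda$ and step $\rho$. It can be run with a basis of $V$ alone [3, 7].

Farrell, Neilan, Parker and Scott [7, Theorem 4.3 and Corollary 4.4] recently proved geometric convergence assuming only that (1.1) is well posed. Let $M$ be the norm of $a(\cdot,\cdot)$, $\alpha$ its inf-sup constant on $\ker D$, and $\beta$ the inf-sup constant of $D$. For $\rho=\lambda$, their condition is

$$
\lambda>\frac{M(M+\alpha)(M+2\alpha)}{\alpha^2\beta^2}.\tag{1.2}
$$

They remove this condition for coercive forms and for symmetric nonnegative forms.

Our main result, Theorem 4.2, replaces these sufficient conditions by a necessary and sufficient one, and gives the exact worst-case rate for every admissible pair $(\lambda,\rho)$. To state the case $\rho=\lambda$, suppose that $a(v,v)\ge\gamma\|v\|^2$, where $\gamma$ may have either sign. Set

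$$
\kappa:=\frac{M^2}{\alpha\beta^2},\qquad \nu:=\kappa\max\Big\{\frac{\gamma}{\alpha},-1\Big\}.
$$

The method converges for all problems with these constants **if and only if** $\lambda>-2\nu$, and the worst-case rate is **exactly**

$$
\frac{\kappa}{\sqrt{\lambda^2+2\nu\lambda+\kappa^2}}.\tag{1.3}
$$

With no assumption beyond well-posedness ($\gamma=-M$), the threshold is $2\kappa$. This is smaller than (1.2) by a factor of more than $M/(2\alpha)$. Under-relaxation lowers the threshold to $\kappa$ and gives the rate $\kappa/\lambda$, which no acceleration can improve (Theorem 4.5). Coupling the primal and adjoint problems removes the threshold altogether (Theorem 5.1).

Two known results are close to ours. The constant $\kappa$ appears in the sharp stability bounds for (1.1) of Krendl, Simoncini and Zulehner [12]. For $\gamma=0$, our upper bound follows by combining theirs with the proximal point estimate of Gu and Yang [10]. Section 7 gives a fuller account.

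Section 2 fixes the class of problems and constructs the extremal examples. Sections 3 and 4 treat the penalty and iterated penalty methods. Section 5 presents the coupled variant, and Section 6 finds the exact rate for symmetric forms. The stability proofs are in Appendix A.

## 2. Problem setup

Let $Z:=\ker D$, and fix constants

$$
0<\alpha\le M,\qquad 0<\beta\le N,\qquad -M\le\gamma\le\alpha .
$$

We denote by $\mathcal C$ the class of all problems (1.1), of any dimension, such that

$$
\begin{gathered}
|a(v,w)|\le M\|v\|\|w\|,\qquad a(v,v)\ge\gamma\|v\|^2\qquad\forall v,w\in V,\\
\sup_{w\in Z}\frac{a(z,w)}{\|w\|}\ge\alpha\|z\|\quad\forall z\in Z,\qquad
\beta\|y\|\le\|Dy\|\le N\|y\|\quad\forall y\in Z^\perp .
\end{gathered}\tag{2.1}
$$

Every well-posed problem lies in such a class with $\gamma=-M$. The restriction $\gamma\le\alpha$ loses nothing, since coercivity implies the inf-sup condition on $Z$. We use the constants

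$$
\gamma_*:=\max\{\gamma,-\alpha\},\quad \ell:=\frac{M}{\alpha\beta},\quad
\kappa=\alpha\ell^2,\quad \nu=\gamma_*\ell^2,\quad
\mu:=\begin{cases}\nu&\text{if }\gamma\le0,\\ \gamma/N^2&\text{if }\gamma>0.\end{cases}
$$

Throughout, $g\in Q$ is the Riesz representative of $G$.

### 2.1. The reduced operator

As in [7], let

$$
\tilde Z:=\{v\in V:a(v,z)=0\ \ \forall z\in Z\},\qquad \hat Z:=\{v\in V:a(z,v)=0\ \ \forall z\in Z\}.
$$

By the inf-sup condition, both spaces are complements of $Z$. Hence $D$ has right inverses $L:Q\to\tilde Z$ and $\hat L:Q\to\hat Z$, and we define $T:Q\to Q$ by

$$
(Tq,r):=a(Lq,\hat Lr).
$$

Since $v-\hat LDv$ and $v-LDv$ belong to $Z$, we have

$$
a(Lq,v)=(Tq,Dv),\qquad a(v,\hat Lq)=(Dv,T^*q)\qquad\forall v\in V,\ q\in Q.\tag{2.2}
$$

In particular, $(Tq,q)=a(Lq,Lq)=a(\hat Lq,\hat Lq)$. Transposing $a(\cdot,\cdot)$ preserves (2.1), exchanges $L$ and $\hat L$, and replaces $T$ by $T^*$.

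**Lemma 2.1.** *Let $q\in Q$, and let $y$ be the orthogonal projection of $Lq$ onto $Z^\perp$. Then*

$$
\|Lq\|\le\frac M\alpha\|y\|\le\ell\|q\|,\qquad \|\hat Lq\|\le\ell\|q\|,\qquad
\|Tq\|\le\frac M\beta\|Lq\|\le\kappa\|q\|.\tag{2.3}
$$

*Moreover,*

$$
(Tq,q)\ge\mu\|q\|^2,\qquad\text{and}\qquad (Tq,q)\ge\frac{\nu}{\kappa^2}\|Tq\|^2\quad\text{if }\gamma>0.\tag{2.4}
$$

The norm bounds (2.3) are essentially [12, Lemma 1]. A proof is included in Appendix A.1.

### 2.2. Key examples

Choose $b\in[\alpha,M]$, $c\in[\gamma_*,b]$ and $d\in[\beta,N]$, and put

$$
k:=\sqrt{b^2-c^2},\qquad s:=\sqrt{M^2-b^2},\qquad \zeta(b,c,d):=\frac{M^2}{b^2d^2}\,(c+ik).
$$

**Example 2.1.** Regard $V=\mathbb C^2$ and $Q=\mathbb C$ as real spaces, and take

$$
a(v,w)=\operatorname{Re}(w^*Av),\qquad A=\begin{pmatrix}c-ik&s\\-s&c+ik\end{pmatrix},\qquad Dv=d\,v_2 .
$$

Then $A^*A=M^2I$, $A+A^*=2cI$ and $|A_{11}|=b$, so the problem is in $\mathcal C$. We have $Lq=(-s/(c-ik),\,1)\,q/d$. Therefore $\|Lq\|=M|q|/(bd)$, and $T$ is multiplication by $\zeta(b,c,d)$.

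**Example 2.2.** Take $V=\mathbb R^3$, $Q=\mathbb R$ and

$$
a(v,w)=w^{T}Av,\qquad A=\begin{pmatrix}c&k&0\\-k&c&s\\0&-s&c\end{pmatrix},\qquad Dv=d\,v_3 .
$$

The singular values of $A$ are $M,M,|c|$. Its symmetric part is $cI$, and its leading $2\times2$ block is $b$ times a rotation. This problem is therefore also in $\mathcal C$. Here $L1=(ks/b^2,\,-cs/b^2,\,1)/d$, and $\hat L1$ is obtained by changing the signs of $k$ and $s$. With $t:=bd/M$, we find

$$
\|L\|=\|\hat L\|=1/t,\qquad T=c/t^2 .
$$

In any problem, every $p\in Q$ occurs as a multiplier: take $F(v)=(Dv,p)$ and $G=0$.

## 3. Penalty method

For $\epsilon\ge0$, the penalized problem is: Find $u_\epsilon\in V$ and $p_\epsilon\in Q$ such that

$$
\begin{aligned}
a(u_\epsilon,v)+(Dv,p_\epsilon)&=F(v)&&\forall v\in V,\\
(Du_\epsilon,q)-\epsilon(p_\epsilon,q)&=G(q)&&\forall q\in Q.
\end{aligned}\tag{3.1}
$$

**Theorem 3.1.** *Problem (3.1) is uniquely solvable for every member of $\mathcal C$ if and only if $1+\epsilon\nu>0$. In that case $u_\epsilon=z+\tilde z$ with $z\in Z$ and $\tilde z\in\tilde Z$, and*

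$$
\|z\|\le\frac1\alpha\|F\|_{Z'},\qquad
\|\tilde z\|\le\epsilon C_2\|F\|_{\hat Z'}+C_3\|G\|,\qquad
\|p_\epsilon\|\le C_3\|F\|_{\hat Z'}+C_4\|G\|,
$$

*where*

$$
C_2(\epsilon):=\frac{\ell^2}{1+\epsilon\nu},\qquad
C_3(\epsilon):=\max_{1/\ell\le t\le N}\frac{t}{t^2+\epsilon\gamma_*},
$$

$$
C_4(\epsilon):=\begin{cases}\kappa/\sqrt{1+2\epsilon\nu+\epsilon^2\kappa^2}&\text{if }1+2\epsilon\nu\ge0,\\ |\nu|/(1+\epsilon\nu)&\text{otherwise.}\end{cases}
$$

*Each of the five coefficients is attained in $\mathcal C$.*

Note that $C_3=\ell/(1+\epsilon\nu)$ whenever $\epsilon\nu\le1$. The proof, in Appendix A.2, also gives

$$
\|L(I+\epsilon T)^{-1}\|\le C_3(\epsilon),\qquad \|T(I+\epsilon T)^{-1}\|\le C_4(\epsilon).\tag{3.2}
$$

## 4. Iterated penalty method

Let $\lambda,\rho>0$ and $p^0:=0$. For $n\ge1$, the method computes $u^n\in V$ and $p^n\in Q$ from

$$
\begin{aligned}
a(u^n,v)+\lambda(Du^n,Dv)&=F(v)+\lambda G(Dv)-(Dv,p^{n-1})\qquad\forall v\in V,\\
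p^n&=p^{n-1}+\rho\,(Du^n-g).
\end{aligned}\tag{4.1}
$$

We write $e^n:=u-u^n$ and $r^n:=p-p^n$, and define

$$
\varphi(\omega):=1-\frac{\rho}{\lambda+\omega},\qquad\omega\in\mathbb C .
$$

**Lemma 4.1.** *The iteration (4.1) is well defined if and only if $\lambda+T$ is invertible. In that case*

$$
e^n=-L(\lambda+T)^{-1}r^{n-1},\qquad r^n=\varphi(T)\,r^{n-1}.\tag{4.2}
$$

*Proof.* Fix $r\in Q$. Testing with $Z$ and using (2.2) shows that $e\in V$ satisfies

$$
a(e,v)+\lambda(De,Dv)=-(Dv,r)\qquad\forall v\in V
$$

if and only if $e\in\tilde Z$ and $(\lambda+T)De=-r$. The case $r=0$ proves the first claim. Subtracting (4.1) from (1.1) gives this equation with $e=e^n$ and $r=r^{n-1}$, together with $r^n=r^{n-1}+\rho De^n$. ∎

The worst case is decided by a set of at most six points:

$$
\Sigma:=\big\{\zeta(\alpha,\alpha,d),\ \zeta(\alpha,\gamma_*,d),\ \zeta(M,\gamma_*,d)\ :\ d\in\{\beta,N\}\big\}.
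$$

Two of them are $\kappa=\zeta(\alpha,\alpha,\beta)$ and $\zeta_*:=\zeta(\alpha,\gamma_*,\beta)=\nu+i\sqrt{\kappa^2-\nu^2}$.

**Theorem 4.2.** *The iteration (4.1) is well defined and converges for every problem in $\mathcal C$ if and only if*

$$
\rho<2(\lambda+\mu).\tag{4.3}
$$

*If (4.3) holds, then $\theta:=\max_{\omega\in\Sigma}|\varphi(\omega)|<1$, and the following statements are true.*

*(i) For every problem in $\mathcal C$ and every $n\ge1$,*

$$
\|p-p^n\|\le K\theta^n\|p\|,\qquad
\|u-u^n\|\le \frac{K}{\lambda}\,C_3(1/\lambda)\,\theta^{n-1}\|p\|.\tag{4.4}
$$

*Here $K=1$ if $\gamma\le0$ or $\theta\ge|1-\rho/\lambda|$, and in particular if $\rho\le\lambda$. Otherwise $K=2$.*

*(ii) Some problem in $\mathcal C$ with $\dim V=4$ and $p\ne0$ satisfies, for all $n\ge1$,*

$$
\|p-p^n\|=\theta^n\|p\|,\qquad \|u-u^n\|=\theta^{n-1}\|u-u^1\|.
$$

*(iii) If $\gamma\le0$, then $\theta=\max\{|\varphi(\kappa)|,|\varphi(\zeta_*)|\}$.*

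*Proof.* **Step 1: Necessity and (ii).** The smallest real part of a point of $\Sigma$ is $\mu$, and

$$
|\lambda+\omega|^2-|\lambda-\rho+\omega|^2=\rho\,(2\lambda+2\operatorname{Re}\omega-\rho).
$$

Thus (4.3) implies $\theta<1$. If (4.3) fails, some $\omega\in\Sigma$ satisfies $\omega=-\lambda$ or $|\varphi(\omega)|\ge1$. Example 2.1 realizes each point of $\Sigma$ as $T$, so for that example the method is undefined or does not converge. Choosing instead a point where $|\varphi|=\theta$ and applying (4.2) proves (ii).

From now on, assume (4.3). Then $\lambda+\mu>0$, so $\lambda+T$ is invertible by (2.4).

**Step 2: The case $K=1$, and (iii).** For $\vartheta\in[0,1)$, define

$$
\Phi(\xi,\eta):=(1-\vartheta^2)\eta+2(\lambda-\rho-\vartheta^2\lambda)\xi+(\lambda-\rho)^2-\vartheta^2\lambda^2 .
$$

This function is affine, and increasing in $\eta$. Hence, if $\Phi\le0$ at the vertices of a polygonal line, then $\Phi\le0$ on and below that line. Expanding the squares shows that

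$$
\Delta:=\{\omega:|\varphi(\omega)|\le\vartheta\}=\{\omega:\Phi(\operatorname{Re}\omega,|\omega|^2)\le0\}
$$

is a closed disc not containing $-\lambda$. Similarly, for $\|q\|=1$,

$$
\|(\lambda-\rho+T)q\|^2-\vartheta^2\|(\lambda+T)q\|^2=\Phi(\xi,\eta),\qquad \xi:=(Tq,q),\quad\eta:=\|Tq\|^2 .
$$

So $\|\varphi(T)\|\le\vartheta$ provided that $\Phi(\xi,\eta)\le0$ for all unit vectors $q$.

Suppose that $\gamma\le0$, and take $\vartheta=\max\{|\varphi(\kappa)|,|\varphi(\zeta_*)|\}$. Then $\Phi\le0$ at $(\nu,\kappa^2)$ and $(\kappa,\kappa^2)$. Lemma 2.1 gives $\nu\le\xi\le\kappa$ and $\eta\le\kappa^2$, so $\|\varphi(T)\|\le\vartheta$. This bound applies to the examples of Step 1, which forces $\vartheta=\theta$ and proves (iii).

Suppose next that $\gamma>0$ and $\theta\ge|1-\rho/\lambda|=|\varphi(0)|$. The latter holds if $\rho\le\lambda$, since then $\varphi(\kappa)>\varphi(0)\ge0$. Take $\vartheta=\theta$. Then $\Phi\le0$ at $(0,0)$, $(\nu,\kappa^2)$ and $(\kappa,\kappa^2)$. By Lemma 2.1,

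$$
0\le\xi\le\kappa,\qquad \eta\le\min\{\kappa^2\xi/\nu,\ \kappa^2\}.
$$

Thus $(\xi,\eta)$ lies on or below the polygonal line through these three vertices, and again $\|\varphi(T)\|\le\theta$.

**Step 3: The remaining case.** Let $\gamma>0$ and $\vartheta=\theta$. Complexify the spaces and extend $a(\cdot,\cdot)$ sesquilinearly. We show that the numerical range of $T$ lies in $\Delta$.

Let $\|q\|=1$ and $x:=Lq$, and let $y$ be the projection of $x$ onto $Z^\perp$. By (2.1) and (2.3),

$$
d:=\frac1{\|y\|}\in[\beta,N],\qquad t:=\frac{\|x\|^2}{\|y\|^2}\in\Big[1,\frac{M^2}{\alpha^2}\Big].
$$

The number $\omega:=(Tq,q)=a(x,x)=a(x,y)$ satisfies $\operatorname{Re}\omega\ge\gamma t/d^2$ and $|\omega|^2\le M^2t/d^4$. Consequently,

$$
\frac{\gamma}{d^2}\le\operatorname{Re}\omega\le\frac{M^2}{\alpha d^2},\qquad
|\omega|^2\le\min\Big\{\frac{M^2\operatorname{Re}\omega}{\gamma d^2},\ \frac{M^4}{\alpha^2d^4}\Big\}.
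$$

This says that $(\operatorname{Re}\omega,|\omega|^2)$ lies on or below the polygonal line with vertices $(\operatorname{Re}\zeta,|\zeta|^2)$ for

$$
\zeta=\zeta(M,\gamma,d),\quad \zeta(\alpha,\gamma,d),\quad \zeta(\alpha,\alpha,d).
$$

Each of these three numbers lies on a segment between two points of $\Sigma$, and so belongs to the disc $\Delta$. Hence $\omega\in\Delta$.

We now use the following consequence of a theorem of Okubo and Ando [13]. If the numerical range of a matrix $B$ lies in a closed disc $\Delta$, then $\|h(B)\|\le2\max_\Delta|h|$ for every $h$ holomorphic near $\Delta$. Taking $h=\varphi^n$ gives $\|\varphi(T)^n\|\le2\theta^n$.

**Step 4: Conclusion.** In all cases $\|\varphi(T)^n\|\le K\theta^n$. Since $r^0=p$, the bounds (4.4) follow from (4.2) and from (3.2) with $\epsilon=1/\lambda$. ∎

**Remark 4.1.** The range (4.3) and the rate $\theta$ are exact for all values of the constants. When $K=1$, the bound on $p-p^n$ is also exact at every step. We do not claim that the factor $K=2$, or the prefactor in the bound on $u-u^n$, is always optimal.

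The most common choice of parameters gives the formula announced in the introduction.

**Corollary 4.3.** *Let $\rho=\lambda$. The method converges for every problem in $\mathcal C$ if and only if $\lambda>-2\nu$. In that case (4.4) holds with $K=1$ and with $\theta$ equal to (1.3).*

*Proof.* For $\lambda>0$, the conditions $\lambda>-2\mu$ and $\lambda>-2\nu$ are equivalent. By (3.2), every problem in $\mathcal C$ satisfies

$$
\|\varphi(T)\|=\|T(\lambda+T)^{-1}\|\le C_4(1/\lambda)/\lambda=|\varphi(\zeta_*)|.
$$

Theorem 4.2(ii) then gives $\theta=|\varphi(\zeta_*)|$, which is (1.3). ∎

### 4.1. Optimal parameters for general problems

In this subsection $\gamma=-M$, so nothing is assumed beyond well-posedness.

**Corollary 4.4.** *The method converges for every problem in $\mathcal C$ if and only if $\rho<2(\lambda-\kappa)$. The worst-case rate is then*

$$
\theta=\max\Big\{1-\frac{\rho}{\lambda+\kappa},\ \frac{\rho}{\lambda-\kappa}-1\Big\},
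$$

*and both errors contract at every step: $\|r^n\|\le\theta\|r^{n-1}\|$ and $\|e^{n+1}\|\le\theta\|e^n\|$. For $\lambda>\kappa$, the best step is $\rho=\lambda-\kappa^2/\lambda$, which gives $\theta=\kappa/\lambda$.*

*Proof.* Here $\zeta_*=\mu=-\kappa$, so the formula for $\theta$ follows from Theorem 4.2(iii). Equating the two terms in the maximum gives the best step.

By (4.2), $e^{n+1}=\varphi(\tilde T)e^n$, where $\tilde T:=LTD$ acts on $\tilde Z$. For $x\in\tilde Z$, (2.3) gives $\|\tilde Tx\|\le\ell(M/\beta)\|x\|=\kappa\|x\|$. When $\nu=-\kappa$, Step 2 of the proof of Theorem 4.2 uses only the bound $\|T\|\le\kappa$. It therefore applies to $\tilde T$ as well as to $T$. ∎

One might hope to do better by varying the parameters or by using a Krylov method. The next result rules this out.

**Theorem 4.5.** *Let $\Lambda>\kappa$ and $n\ge1$. There is a problem in $\mathcal C$ with $\|p\|=1$ that has the following property. Run $n$ steps of (4.1) with arbitrary parameters $\lambda_j\in(\kappa,\Lambda]$ and $\rho_j\in\mathbb R$ at step $j$. Then every affine combination $\bar p$ of $p^0,\dots,p^n$ satisfies*

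$$
\|p-\bar p\|\ge(\kappa/\Lambda)^n .
$$

*The parameters and the combination may be chosen with full knowledge of the problem.*

*Proof.* **Step 1: Form of the error.** By (4.2), $p-\bar p=R(T)p$, where

$$
R(\omega)=\frac{P(\omega)}{\prod_{j=1}^n(\lambda_j+\omega)}
$$

and $P$ is real. Since $R(\infty)=1$, the polynomial $P$ is monic of degree $n$. On the circle $|\omega|=\kappa$, the quantity $|\lambda+\omega|$ increases with $\lambda\ge\kappa$. Hence, on this circle,

$$
|R(\omega)|^2\ge h_P(\omega):=|P(\omega)|^2\,|\Lambda+\omega|^{-2n}.
$$

The mean of $\log|\omega-\omega_0|$ over the circle is $\log\max\{\kappa,|\omega_0|\}$. By Jensen's inequality, the mean of $h_P$ is therefore at least $(\kappa/\Lambda)^{2n}$.

**Step 2: The problem.** The functions $h_P$ span a finite-dimensional space of continuous functions, and each satisfies $h_P(\bar\omega)=h_P(\omega)$. By Carathéodory's theorem, there are finitely many points $\omega_i$ on the upper half of the circle, and weights $\pi_i>0$ with sum one, such that $\sum_i\pi_ih_P(\omega_i)$ equals the mean of $h_P$ for every $P$.

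Each $\omega_i$ has the form $\zeta(\alpha,c_i,\beta)$ with $|c_i|\le\alpha$. Take the orthogonal direct sum of the corresponding copies of Example 2.1, and let $p=(\sqrt{\pi_i})_i$. Then

$$
\|R(T)p\|^2=\sum_i\pi_i|R(\omega_i)|^2\ge(\kappa/\Lambda)^{2n}.\qquad∎
$$

### 4.2. Stopping criteria

We have $e^n=LDe^n$ and $De^n=g-Du^n$. If $\rho=\lambda$, then (4.2) also gives $r^n=-TDe^n$. In that case, for any $\gamma$,

$$
\|u-u^n\|\le\ell\,\|Du^n-g\|,\qquad \|p-p^n\|\le\kappa\,\|Du^n-g\| .
$$

Both inequalities are equalities for Example 2.1 with $b=\alpha$ and $d=\beta$.

## 5. A method without a threshold

By Theorem 3.1, the first equation of (4.1) can be singular for any $\lambda\le\kappa$ when $\gamma=-M$. Removing the threshold therefore requires a different linear system, and we obtain one by adding an adjoint variable.

Let $\lambda>0$ and $p^0:=0$. For $n\ge1$, find $u^n,w^n\in V$ such that

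$$
\begin{aligned}
a(u^n,v)+\lambda(Dw^n,Dv)&=F(v)-(Dv,p^{n-1})&&\forall v\in V,\\
a(v,w^n)-\lambda(Du^n,Dv)&=-\lambda G(Dv)&&\forall v\in V,
\end{aligned}\tag{5.1}
$$

and set $p^n:=p^{n-1}+\lambda Dw^n$.

**Theorem 5.1.** *For every problem in $\mathcal C$ and every $\lambda>0$, the iteration (5.1) is well defined. With $\theta_c:=\kappa^2/(\kappa^2+\lambda^2)<1$,*

$$
\|p-p^n\|\le\theta_c^{\,n}\|p\|,\qquad \|u-u^n\|\le\frac{\ell}{2\lambda}\,\theta_c^{\,n-1}\|p\| .
$$

*The first bound is attained in $\mathcal C$ for all $n$. Moreover,*

$$
\|u-u^n\|\le\frac{\ell\kappa}{\lambda}\|Dw^n\|,\qquad \|p-p^n\|\le\frac{\kappa^2}{\lambda}\|Dw^n\| .
$$

*Proof.* **Step 1: Solvability.** Let $(x,w)$ solve (5.1) with zero right-hand side. Testing with $Z$ gives $x\in\tilde Z$ and $w\in\hat Z$. By (2.2),

$$
TDx+\lambda Dw=0,\qquad T^*Dw-\lambda Dx=0 .
$$

Pair the first equation with $Dw$ and the second with $Dx$, and subtract. This gives $\|Dw\|^2+\|Dx\|^2=0$, so $x=w=0$. The system is square, and hence uniquely solvable.

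**Step 2: Error propagation.** Define $e^n$ and $r^n$ as before. By (1.1) and (5.1),

$$
a(e^n,v)=-(Dv,r^n),\qquad a(v,w^n)=-\lambda(De^n,Dv)\qquad\forall v\in V .
$$

Thus $e^n\in\tilde Z$ and $w^n\in\hat Z$, and (2.2) gives

$$
r^n=-TDe^n,\qquad \lambda De^n=-T^*Dw^n.\tag{5.2}
$$

The last two bounds of the theorem follow from (5.2) and (2.3). Combining (5.2) with $r^n=r^{n-1}-\lambda Dw^n$ gives $Dw^n=\lambda(\lambda^2+TT^*)^{-1}r^{n-1}$. Therefore

$$
r^n=TT^*(\lambda^2+TT^*)^{-1}r^{n-1},\qquad e^n=-LT^*(\lambda^2+TT^*)^{-1}r^{n-1}.
$$

The singular values $\sigma$ of $T$ are at most $\kappa$, and $\sigma/(\lambda^2+\sigma^2)\le1/(2\lambda)$. This proves the first two bounds. Finally, $TT^*=\kappa^2I$ in Example 2.1 with $b=\alpha$ and $d=\beta$. ∎

**Remark 5.1 (Implementation).** We have $p^n=D\big(\lambda\sum_{j\le n}w^j\big)$. Neither the iteration nor the stopping quantity $\|Dw^n\|$ requires $g$ or a basis of $Q$, even when $G\ne0$. The auxiliary iteration used in [7] to approximate $g$ is thus not needed.

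The price is a linear system of twice the size. If $a(\cdot,\cdot)$ is symmetric, (5.1) is one complex system for $u^n+iw^n$, with form $a(\cdot,\cdot)-i\lambda(D\cdot,D\cdot)$. Since $\theta_c<(\kappa/\lambda)^2$, in the worst case for general problems one coupled step gains more than two optimal steps of (4.1).

## 6. Refining the analysis for symmetric forms

When $a(\cdot,\cdot)$ is symmetric, so is $T$, and a smaller penalty may suffice. Define

$$
t_-:=\begin{cases}\gamma M/(\alpha\beta^2)&\text{if }\gamma\le0,\\ \gamma/N^2&\text{if }\gamma>0,\end{cases}
\qquad t_+:=\frac{M}{\beta^2}\max\Big\{1,-\frac\gamma\alpha\Big\}.
$$

**Lemma 6.1.** *For every symmetric problem in $\mathcal C$, the spectrum of $T$ lies in $[t_-,t_+]$. Each endpoint is attained by such a problem with $\dim V=2$.*

*Proof.* **Step 1: Splitting the kernel.** Let $m:=\max\{-\gamma,0\}$. Diagonalizing $a(\cdot,\cdot)$ on $Z$ gives a splitting $Z=Z_+\oplus Z_-$ that is orthogonal and $a$-orthogonal, with $\pm a(z,z)\ge\alpha\|z\|^2$ on $Z_\pm$.

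For $q\ne0$, write $x:=Lq=y+z_++z_-$ with $y\in Z^\perp$ and $z_\pm\in Z_\pm$. Put $x_\pm:=y+z_\pm$. Since $x$ is $a$-orthogonal to $Z$,

$$
a(x_\pm,x_\pm)=a(x,x)+a(z_\mp,z_\mp),\qquad a(x_\pm,z_\pm)=0 .
$$

In particular, $a(x_+,x_+)\le(Tq,q)\le a(x_-,x_-)$.

**Step 2: Two-dimensional bounds.** Fix a sign, and suppose that $z_\pm\ne0$. Let $B$ be the matrix of $a(\cdot,\cdot)$ in the orthonormal pair $z_\pm/\|z_\pm\|$, $y/\|y\|$. The relation $a(x_\pm,z_\pm)=0$ gives

$$
a(x_\pm,x_\pm)=\|y\|^2\det B/B_{11}.
$$

The eigenvalues of $B$ lie in $[-m,M]$, so $\det B\ge-mM$. Also $\pm B_{11}\ge\alpha$. If instead $z_\pm=0$, then $-m\|y\|^2\le a(x_\pm,x_\pm)\le M\|y\|^2$. In either case,

$$
-\frac{mM}{\alpha}\|y\|^2\le(Tq,q)\le\max\Big\{M,\frac{mM}{\alpha}\Big\}\|y\|^2 .
$$

Since $\|y\|\le\|q\|/\beta$, this proves the inclusion, except for the lower bound when $\gamma>0$. That bound is (2.4).

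**Step 3: Sharpness.** Take $V=\mathbb R^2$, $Dv=d\,v_2$, and the symmetric matrix with eigenvalues $\gamma$ and $M$ and leading entry $b\in[\gamma,M]$, where $|b|\ge\alpha$. Then $T=\gamma M/(bd^2)$.

The choice $(b,d)=(\alpha,\beta)$ gives $t_-$ if $\gamma\le0$, and $(M,N)$ gives $t_-$ if $\gamma>0$. The choice $(-\alpha,\beta)$ gives $t_+$ if $\gamma\le-\alpha$. If $\gamma>-\alpha$, the matrix $MI$ with $d=\beta$ gives $t_+$. ∎

**Theorem 6.2.** *The iteration (4.1) is well defined and converges for every symmetric problem in $\mathcal C$ if and only if $\rho<2(\lambda+t_-)$. In that case*

$$
\|p-p^n\|\le\theta_s^{\,n}\|p\|,\qquad \|u-u^n\|\le\frac{\ell}{\lambda+t_-}\,\theta_s^{\,n-1}\|p\|,
$$

*where*

$$
\theta_s:=\max\Big\{1-\frac{\rho}{\lambda+t_+},\ \frac{\rho}{\lambda+t_-}-1\Big\}.
$$

*The first bound is attained for all $n$.*

*Proof.* If $\rho\ge2(\lambda+t_-)$, the example with $T=t_-$ is singular or does not converge. Otherwise $\varphi$ is increasing on $[t_-,t_+]$, so the maximum of $|\varphi|$ there is $\theta_s<1$ and occurs at an endpoint. The claims now follow from (4.2), Lemma 6.1 and the spectral theorem. ∎

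**Remark 6.1.** For $\gamma=-M$, the example with $b=\alpha$ and $d=\beta$ is symmetric and coercive on $Z$, and has $T=-\kappa$. These two properties together therefore do not lower the threshold in Corollary 4.4.

## 7. Relation to previous work

### 7.1. Penalty method

For $\epsilon=0$, the constants $1/\alpha$, $\ell$ and $\kappa$ in Theorem 3.1 are those of Krendl, Simoncini and Zulehner [12], who sharpened Brezzi's bounds. Our examples extend their $2\times2$ example. The matrix in Step 3 of Lemma 6.1 is also theirs; they use it to study symmetric forms that are coercive on $Z$.

For $\epsilon>0$, the closest result is [7, Theorem 3.1], whose decomposition of $u_\epsilon$ we have adopted. For general forms it requires $\epsilon<\alpha^2\beta^2/(M(M+\alpha)^2)$, whereas the exact range is $\epsilon<\alpha\beta^2/M^2$. For coercive forms, our $C_2$ is smaller than theirs by a factor of at least $M/\gamma$. We have not optimized the stability constants within the class of symmetric forms.

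### 7.2. Iterated penalty/augmented Lagrangian method

The symmetric positive definite case goes back to Fortin and Glowinski [8], and Park [14] gives sharp estimates for semidefinite forms. When the Schur complement is invertible, $T$ is its inverse. The identity behind Lemma 4.1 is then standard [2, 14].

Nonsymmetric forms that are positive definite on $Z$ were studied by Awanou and Lai [1] and by Huang, Dai, Orban and Saunders [11]. The criteria in [11], and the step size condition of Girault and Raviart [9], involve the infimum of $a(v,v)/\|Dv\|^2$ for the individual problem. This infimum can be $-\infty$ under (2.1).

The estimates of [7] compare with ours as follows when $\rho=\lambda$.

| Form | Rate in [7] | Exact worst-case rate |
|---|---|---|
| General | $\dfrac{M\alpha(M+\alpha)}{\lambda\alpha^2\beta^2-M(M+\alpha)^2}$, under (1.2) | $\dfrac{M^2}{\lambda\alpha\beta^2-M^2}$, for $\lambda>2\kappa$ |
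| Coercive | $\dfrac{M^2}{M^2+\lambda\gamma\beta^2}$ | $\dfrac{M^2}{\sqrt{M^4+2\lambda\gamma\beta^2M^2+\lambda^2\alpha^2\beta^4}}$ |
| Symmetric, nonnegative | $\dfrac{M}{M+\lambda\beta^2}$ | the same |

In the coercive case, the two rates agree only if $\alpha=\gamma$. For $\rho\ne\lambda$, the analysis in [7] uses the triangle inequality, and so cannot detect the gain in Corollary 4.4.

The multiplier iteration is also a relaxed proximal point method for $T^{-1}$. For monotone operators with Lipschitz inverse, its optimal rate is due to Tao and Yuan [16] and to Gu and Yang [10]. Their bound with Lipschitz modulus $\kappa$ is our rate for $\gamma=0$. Evens, Pas, Latafat and Patrinos [6] give tight parameter ranges for nonmonotone operators, in terms of hypotheses on the operator itself. The use of the pair $((Tq,q),\|Tq\|^2)$ in our proof is a form of the scaled relative graph technique [15].

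What appears to be new in Theorem 4.2 is the exact range and rate in terms of the constants (2.1), for every $\gamma$, together with saddle point problems that attain them.

Theorem 4.5 is a rational counterpart of Zarantonello's classical lemma on polynomials over a disc. The error operator in Theorem 5.1 is that of iterated Tikhonov regularization [5]. Coupling primal and adjoint problems is a known device for noncoercive equations [4]. We are not aware of an earlier use of the iteration (5.1).

## Appendix A. Well-posedness of the penalty method

### A.1. Proof of Lemma 2.1

Write $x:=Lq=y+z$ with $z\in Z$. The first inequality in (2.3) is clear if $z=0$. Otherwise, choose $w\in Z$ such that $a(z',w)=(z',z)$ for all $z'\in Z$. The inf-sup constant on $Z$ is unchanged by transposition, so $\|w\|\le\|z\|/\alpha$. Since $a(x,w)=0$,

$$
\|z\|^2=a(z-tx,w)\le\frac M\alpha\|z\|\,\|z-tx\|\qquad\forall t\in\mathbb R .
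$$

The minimum of $\|z-tx\|$ over $t$ is $\|z\|\|y\|/\|x\|$. Hence $\|x\|\le(M/\alpha)\|y\|$. Moreover $\|y\|\le\|q\|/\beta$, because $Dy=q$. Transposition gives the bound on $\hat L$.

Next, take $v\in Z^\perp$ with $Dv=Tq$ in (2.2). This gives $\|Tq\|^2\le M\|x\|\,\|Tq\|/\beta$, which completes (2.3).

For (2.4), recall that $(Tq,q)=a(x,x)\ge\gamma\|x\|^2$. If $\gamma\le0$, this is at least $\gamma\ell^2\|q\|^2$. We also have $(Tq,q)\ge-\kappa\|q\|^2=-\alpha\ell^2\|q\|^2$, and so $(Tq,q)\ge\nu\|q\|^2$. If $\gamma>0$, use $\|x\|\ge\|q\|/N$ and $\|x\|\ge\beta\|Tq\|/M$, noting that $\nu/\kappa^2=\gamma\beta^2/M^2$. ∎

### A.2. Proof of Theorem 3.1

**Step 1: Reduction.** Write $u_\epsilon=z+Lq$ with $z\in Z$ and $q=Du_\epsilon$. Define $f\in Q$ by $(f,r)=F(\hat Lr)$ for all $r\in Q$. Testing with $Z$ and with $\hat Z$ shows that (3.1) is equivalent to

$$
a(z,w)=F(w)\quad\forall w\in Z,\qquad Tq+p_\epsilon=f,\qquad q-\epsilon p_\epsilon=g .
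$$

The first equation determines $z$ and gives its bound. The other two are equivalent to

$$
(I+\epsilon T)q=g+\epsilon f,\qquad (I+\epsilon T)p_\epsilon=f-Tg,
$$

provided that $I+\epsilon T$ is invertible, and they are not uniquely solvable otherwise. By (2.4), $I+\epsilon T$ is invertible if $1+\epsilon\nu>0$.

If $1+\epsilon\nu\le0$, take Example 2.2 with $b=\alpha$, $d=\beta$ and $c=-1/(\epsilon\ell^2)\in[\gamma_*,0)$. Then $I+\epsilon T=0$. From now on, assume that $1+\epsilon\nu>0$. By linearity, we may treat $F$ and $G$ separately.

**Step 2: The constant $C_2$.** Let $G=0$ and $X:=\max\{\|Lq\|,\|\hat Lq\|\}$, so that $X\le\ell\|q\|$. We have $(Tq,q)\ge\gamma X^2$ if $\gamma>0$, and $(Tq,q)\ge\nu\|q\|^2$ otherwise. In both cases,

$$
\frac{1+\epsilon\nu}{\ell^2}X^2\le\|q\|^2+\epsilon(Tq,q)=\epsilon F(\hat Lq)\le\epsilon\|F\|_{\hat Z'}X .
$$

Hence $\|Lq\|\le\epsilon C_2\|F\|_{\hat Z'}$.

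**Step 3: The constant $C_3$.** Let $F=0$ and $q\ne0$. Then $\|q\|^2+\epsilon(Tq,q)\le\|g\|\|q\|$. If $\gamma\le0$, this gives $\|Lq\|\le\ell\|g\|/(1+\epsilon\nu)=C_3\|g\|$. If $\gamma>0$, put $t:=\|q\|/\|Lq\|\in[1/\ell,N]$. Then $(t^2+\epsilon\gamma)\|Lq\|\le t\|g\|$. This proves the first bound in (3.2).

For $G=0$, we have $(p_\epsilon,r)=F\big(\hat L(I+\epsilon T^*)^{-1}r\big)$ for all $r\in Q$. The bound just proved, applied to the transposed form, gives $\|p_\epsilon\|\le C_3\|F\|_{\hat Z'}$.

**Step 4: The constant $C_4$.** It remains to prove the second bound in (3.2). Let $\|q\|=1$, $\xi:=(Tq,q)$ and $\eta:=\|Tq\|^2>0$. We must show that

$$
J:=\frac{\|(I+\epsilon T)q\|^2}{\|Tq\|^2}=\frac{1+2\epsilon\xi}{\eta}+\epsilon^2\ \ge\ C_4^{-2}.
$$

Suppose that $1+2\epsilon\nu\ge0$. We have $\eta\le\kappa^2$ and, by (2.4), either $\xi\ge\nu$ or $\xi/\eta\ge\nu/\kappa^2>0$. In both cases $J\ge(1+2\epsilon\nu)/\kappa^2+\epsilon^2=C_4^{-2}$.

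Now suppose that $1+2\epsilon\nu<0$. If $1+2\epsilon\xi\ge0$, then $J\ge\epsilon^2>C_4^{-2}$. Otherwise $\nu\le\xi<0$, and $\eta\ge\xi^2$ gives

$$
J\ge\frac{(1+\epsilon\xi)^2}{\xi^2}\ge\frac{(1+\epsilon\nu)^2}{\nu^2}=C_4^{-2}.
$$

**Step 5: Sharpness.** Take Example 2.2 with $c=\gamma_*$. As $b$ and $d$ vary, $t=bd/M$ covers $[1/\ell,N]$. Since $Q$ is one-dimensional, $|f|=\|F\|_{\hat Z'}/t$, and $1+\epsilon T=1+\epsilon\gamma_*/t^2$. By Step 1, both occurrences of $C_3$ are attained at the maximizing $t$.

The choice $b=\alpha$, $d=\beta$ attains $1/\alpha$, $\epsilon C_2$ and the second value of $C_4$. Example 2.1 with $T=\zeta_*$ attains the first value of $C_4$. ∎
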